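\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\R{{\mathbb R}}
\def\d{{\textnormal d}}
\def\ii{{\textnormal i}}
\def\ee{{\textnormal e}}
\def\ind{{\mathbb I}}
\def\law{\stackrel{d}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Asian averages and the fluctuation identities\\ of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distribution of the exponential functional of a L\'evy process at an exponential time can be expressed through the Wiener-Hopf factors. We show that the link with fluctuation theory already exists at every fixed time, and at the level of paths. We construct a transformation, driven by the exponential functional, which preserves the law of every process with exchangeable increments. It gives exact identities for exponential functionals, of which the equivalence principle of Sparre Andersen and the Wendel-Port-Dassios identity are limiting cases. We extend the Wiener-Hopf factorization and the stick-breaking representation in the same way. As applications, we prove that the time average of the hyperbolic tangent of any symmetric L\'evy process, started from the hyperbolic secant law, has the arcsine distribution, and we compare the prices of Asian-type options in an arbitrary L\'evy model.
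\end{abstract}

\section{Introduction}

Let $X$ be a L\'evy process with $X_0=0$, and let $S_s=e^{X_s}$ be the price of a stock. The payoff of an arithmetic Asian option with maturity $t$ is a function of the {\it exponential functional}
\[
A_t:=\int_0^t e^{X_s}\d s .
\]
We will write $\hat A_t$ for the same functional of an independent copy of $-X$.

The usual way to study $A_t$ is to replace $t$ by an independent exponential time $\ee(q)$ of rate $q$. The law of $I_q:=A_{\ee(q)}$ was found by Cai and Kou \cite{CK} for hyper-exponential processes. Hackmann and Kuznetsov \cite{HK} treated meromorphic processes, and obtained an infinite product of beta random variables whose parameters come from the zeros and poles of the Wiener-Hopf factors. Patie and Savov \cite{PS} expressed the Mellin transform of $I_q$ through the Wiener-Hopf factors for every L\'evy process. Much less is understood when $t$ is fixed. The general results mostly concern moments and asymptotics, and they are derived by inverting transforms, see \cite{BS,PSS} and the survey \cite{MS}.

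The picture is different for the supremum of $X$, which is the limit of $\beta^{-1}\ln\int_0^t e^{\beta X_s}\d s$ as $\beta\to+\infty$. There the Wiener-Hopf factorization is one of a family of identities, most of which hold at a fixed time. The time of the maximum has the law of the time spent above zero, and this is the arcsine law in the symmetric case (Sparre Andersen \cite{SA}). A quantile of the path is distributed as the sum of a supremum and an independent infimum (Wendel \cite{We}, Port \cite{Po}, Dassios \cite{Da}). Both facts are explained by rearrangements of the path \cite{Be,ERY,BCY}, and the laws involved can be described by uniform stick-breaking \cite{PU}. It is natural to ask whether these identities hold in some form {\it before} passing to the limit in $\beta$. Matsumoto and Yor \cite{MY} showed that this is so for Pitman's theorem on Brownian motion. For general L\'evy processes, the closest results known to us are the moment identities of Chaumont, Hobson and Yor \cite{CHY} and of Palmowski, Sariev and Savov \cite{PSS}.

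In this paper we answer this question for each of the identities listed above, with no assumptions on the L\'evy process. Here are two examples. For $0<\theta<1$ we prove that
\begin{equation}\label{intro1}
\frac{\text{average of $S$ over }[\theta t,t]}{\text{average of $S$ over }[0,\theta t]}\;\law\; M_\theta,
\qquad\text{where}\quad
\int_0^t\frac{S_s-M_\theta}{\theta S_s+(1-\theta)M_\theta}\,\d s=0 .
\end{equation}
The left-hand side depends on the order in which the prices occur, while $M_\theta$ does not. Next, if $X$ is symmetric and $\Theta$ is independent of $X$ with density $1/(\pi\cosh x)$, then for every $t>0$
\begin{equation}\label{intro2}
\p\Big(\frac1t\int_0^t\tanh(\Theta+X_s)\,\d s\in\d y\Big)=\frac{\d y}{\pi\sqrt{1-y^2}},\qquad |y|<1 .
\end{equation}
Replacing $X$ by $\beta X$ and letting $\beta\to+\infty$ turns \eqref{intro1} into the identity of Dassios and \eqref{intro2} into the classical arcsine law. Our results are identities in law, and we do not claim a closed formula for the density of $A_t$.

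Section \ref{sec_path} contains the main result, which is a law-preserving transformation of paths. In section \ref{sec_occ} we deduce the analogues of the identities of Sparre Andersen and of Wendel. In section \ref{sec_WH} we compute the distributions which appear in these identities, and we prove \eqref{intro2} together with a converse. Section \ref{sec_ex} deals with option prices and meromorphic processes.

\section{A law-preserving transformation of paths}\label{sec_path}

Fix $t>0$. For a c\`adl\`ag path $\omega:[0,t]\to\R$ we set $\omega_{0-}=0$ and $A_s=\int_0^s e^{\omega_u}\d u$. Given $g\in(0,t)$, consider the intervals $[l,r]$ defined by
\begin{equation}\label{def_window}
A_l=(1-\lambda)A_g,\qquad A_r=A_g+\lambda(A_t-A_g),\qquad 0\le\lambda\le1 .
\end{equation}
These are the images of $[0,t]$ under contractions towards $g$, when time is measured by the clock $A$. Their length increases continuously and strictly from $0$ to $t$. Let $[l_s,r_s]$ be the interval of length $s$, and define
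\[
(\Phi_g\omega)_s:=\omega_{r_s}-\omega_{l_s-},\qquad 0\le s\le t .
\]
The path $\Phi_g\omega$ is c\`adl\`ag and ends at $\omega_t$.

We will need two pairs of functionals. Let $w(y):=1/(1+e^{-y})$ be the logistic function, and put
\[
R(g;\omega):=\ln\frac{A_t-A_g}{A_g},\qquad O(x;\omega):=\int_0^t w(\omega_s-x)\,\d s .
\]
The maps $R:(0,t)\to\R$ and $O:\R\to(0,t)$ are decreasing homeomorphisms. We denote their inverses by
\[
G(\,\cdot\,;\omega):=R(\,\cdot\,;\omega)^{-1},\qquad Q(\,\cdot\,;\omega):=O(\,\cdot\,;\omega)^{-1}.
\]
Thus $G(x)$ is the time at which $A$ reaches the fraction $w(-x)$ of its final value, $O(x)$ is a smoothed occupation time of $(x,\infty)$, and $Q(g)$ is a smoothed quantile. The path is omitted from the notation when it is $X$.

A c\`adl\`ag process $X$ on $[0,t]$ with $X_0=0$ has {\it exchangeable increments} if for every $n$ its increments over the intervals $((j-1)t/n,jt/n]$, $1\le j\le n$, are exchangeable. This class includes L\'evy processes, their bridges and their mixtures.

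\begin{theorem}\label{thm_path}
Assume that $X$ has exchangeable increments on $[0,t]$. Then for every $g\in(0,t)$ and every $x\in\R$, each of the processes $\Phi_gX$ and $\Phi_{G(x)}X$ has the same law as $X$.
\end{theorem}

The proof uses two deterministic facts. The first one shows that $\Phi$ turns the pair $(R,G)$ into the pair $(Q,O)$.

\begin{lemma}\label{lem_speed}
Let $W=\Phi_g\omega$ and $x=R(g;\omega)$. Then $g-l_s=\int_0^s w(W_u-x)\d u$ for $0\le s\le t$. In particular, $O(x;W)=G(x;\omega)$ and $Q(g;W)=R(g;\omega)$.
\end{lemma}
\begin{proof}
The functions $l_s$ and $r_s$ are strictly monotone and Lipschitz, and they satisfy
\[
r_s-l_s=s,\qquad A_{r_s}-A_g=e^x(A_g-A_{l_s}).
\]
For all but countably many $s$ the path $\omega$ is continuous at $l_s$ and $r_s$. Differentiating, we get $r_s'-l_s'=1$ and $-l_s'=e^{W_s-x}r_s'$ for almost every $s$. Hence $-l_s'=w(W_s-x)$. The last statement is the case $s=t$, since $l_t=0$.
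\end{proof}

Let us write $\omega^n\rightarrow\omega$ if the paths $\omega^n$ are uniformly bounded, $\omega^n_t=\omega_t$, and $\omega^n_{s_n}\to\omega_s$ whenever $s_n$ converges to a continuity point $s\in(0,t)$ of $\omega$.

\begin{lemma}\label{lem_cont}
If $\omega^n\to\omega$ and $g_n\to g\in(0,t)$, then $G(x;\omega^n)\to G(x;\omega)$ for all $x$, and $(\Phi_{g_n}\omega^n)_s\to(\Phi_g\omega)_s$ for all but countably many $s$.

Consequently, if $X^n\to X$ and $g_n\to g$ a.s.\ (the times may be random), and if $\Phi_{g_n}X^n\law X^n$ for each $n$, then $\Phi_gX\law X$.
\end{lemma}
\begin{proof}
By dominated convergence the clocks $A$ of the paths $\omega^n$ converge uniformly to the clock of $\omega$, which is strictly increasing. This gives the convergence of $G$. For fixed $s$, every limit point of the intervals $[l^n_s,r^n_s]$ has length $s$ and is of the form \eqref{def_window}, so it equals $[l_s,r_s]$. Thus $(\Phi_{g_n}\omega^n)_s\to(\Phi_g\omega)_s$ if $0<s<t$ and $\omega$ is continuous at $l_s$ and $r_s$.

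In the random case, Fubini's theorem gives a set of times of full Lebesgue measure, containing $t$, at each point of which both $X^n$ and $\Phi_{g_n}X^n$ converge a.s.\ to the stated limits. The finite-dimensional distributions of $X$ and $\Phi_gX$ agree on this set, and by right-continuity they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_path}]
In steps 1--3 we assume that $X$ is a compound Poisson process without drift, with jump rate $c$.

\smallskip\noindent
{\it Step 1: interlacing two independent copies.}
Let $Y$ and $Z$ be independent copies of $X$, and put
\[
a(u):=\int_0^u e^{Y_s}\d s,\qquad b(v):=\int_0^v e^{-Z_s}\d s .
\]
For $x\in\R$ and $0\le s\le t$, let $(u_s,v_s)$ be the unique non-negative solution of $u+v=s$, $a(u)=e^xb(v)$. Define
\[
W^x_s:=Y_{u_s}+Z_{v_s},\qquad w_s:=w(W^x_s-x).
\]
As in Lemma \ref{lem_speed}, we have $v'_s=w_s$ and $u'_s=1-w_s$. In particular $v_t=O(x;W^x)$.

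Let $x$ be fixed. The speeds $w_s$ and $1-w_s$ are constant between jumps. By lack of memory, given the past, the waiting time for the next jump is exponential with rate $cw_s+c(1-w_s)=c$, and this jump comes from $Z$ with probability $w_s$. The waiting time, the origin of the jump and its size are conditionally independent, and the size has the jump distribution of $X$. Therefore $W^x\law X$. Moreover, given $W^x$, the origins of the jumps are independent, and the jump at time $\sigma$ comes from $Z$ with probability $w_{\sigma-}$.

The logistic function satisfies $w(y)+(1-w(y))e^{-\Delta}=w(y)/w(y+\Delta)$. Taking the product over the jump times $\sigma$ of $W^x$, we obtain the key formula
\begin{equation}\label{key}
\e\big[e^{Y_{u_s}-Y_{u_t}}\,\big|\,W^x\big]
=\prod_{s<\sigma\le t}\Big(w_{\sigma-}+(1-w_{\sigma-})e^{-\Delta W^x_\sigma}\Big)
=\prod_{s<\sigma\le t}\frac{w_{\sigma-}}{w_\sigma}=\frac{w_s}{w_t}.
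\end{equation}

\smallskip\noindent
{\it Step 2: the process $\Phi_gX$.}
For each fixed $g$ we may realize $X$ by setting $X_{g+u}-X_g=Y_u$ for $u\le t-g$ and $X_g-X_{(g-v)-}=Z_v$ for $v\le g$. Then
\[
R(g)=\varrho(g):=\ln\frac{a(t-g)}{b(g)},\qquad \Phi_gX=W^{\varrho(g)} .
\]
The level $\varrho(g)$ depends on the whole path, so step 1 does not apply directly. Instead, we keep $(Y,Z)$ fixed and change the variable from $g$ to $x=\varrho(g)$. The map $\varrho:(0,t)\to\R$ is a decreasing, piecewise smooth bijection, and its inverse is $x\mapsto v_t=O(x;W^x)$. At $g=v_t$ we have
\[
|\varrho'(g)|=\frac{e^{Y_{u_t}}}{a(u_t)}+\frac{e^{-Z_{v_t}}}{b(v_t)}=\frac{e^{Y_{u_t}}}{w_t\,a(u_t)} .
\]
The Jacobian is therefore
\[
J(x):=w_t\,e^{-Y_{u_t}}a(u_t)=w_t\int_0^te^{Y_{u_s}-Y_{u_t}}(1-w_s)\,\d s .
\]
Using \eqref{key} and $w'=w(1-w)$, we find that
\[
\e[J(x)\,|\,W^x]=\int_0^tw_s(1-w_s)\,\d s=|O'(x;W^x)|,
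\]
where $O'$ is the derivative in the first argument. Hence, for non-negative measurable $h$ and $F$,
\begin{align*}
\int_0^th(g)\,\e[F(\Phi_gX)]\,\d g&=\int_\R\e\big[h(O(x;W^x))F(W^x)J(x)\big]\d x\\
&=\e\Big[F(X)\int_\R h(O(x;X))\,|O'(x;X)|\,\d x\Big]=\e[F(X)]\int_0^th(g)\,\d g .
\end{align*}
Letting $F$ run through a countable determining class, we see that $\Phi_gX\law X$ for almost every $g$. Lemma \ref{lem_cont} with $X^n=X$ extends this to every $g$.

\smallskip\noindent
{\it Step 3: the process $\Phi_{G(x)}X$.}
The substitution $x=R(g)$ gives
\[
\int_\R h(x)\,\e[F(\Phi_{G(x)}X)]\,\d x=\int_0^t\e\big[h(R(g))F(\Phi_gX)\,|R'(g)|\big]\d g .
\]
In the realization of step 2,
\[
|R'(g)|=\frac{e^{X_g}}{A_t-A_g}+\frac{e^{X_g}}{A_g}=\frac1{a(t-g)}+\frac1{b(g)},
\]
which equals $1/(w_0\,a(u_t))$ at $g=v_t$. We substitute $x=\varrho(g)$ and use \eqref{key} with $s=0$. The last integral becomes
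\[
\int_\R h(x)\,\e\Big[F(W^x)\frac{w_t}{w_0}e^{-Y_{u_t}}\Big]\d x=\e[F(X)]\int_\R h(x)\,\d x .
\]
As before, it follows that $\Phi_{G(x)}X\law X$ for almost every $x$, and then for every $x$.

\smallskip\noindent
{\it Step 4: the general case.}
Let $W$ be either of the two transforms of a compound Poisson process $X$. The jump of $W$ at time $s>0$ is $\Delta X_{l_s}+\Delta X_{r_s}$. Thus $W$ has at most as many jumps in $(0,t]$ as $X$, and if the two numbers are equal, then $W$ and $X$ have the same multiset of jump sizes. The two numbers have the same law, so they are equal a.s.

We may therefore condition on this multiset. Take the L\'evy measure $\sum_j\delta_{y_j}$ and condition on the event, of positive probability, that the jump sizes are $y_1,\dots,y_n$. This proves the theorem for the step process which makes prescribed jumps $y_1,\dots,y_n$ at independent uniform times.

Finally, let $X$ have exchangeable increments. Take an independent sequence of i.i.d.\ uniform points in $[0,t]$, let $N^n_s$ count how many of the first $n$ points lie in $[0,s]$, and put $X^n_s:=X_{tN^n_s/n}$. By exchangeability, $X^n$ is a mixture of the step processes just considered, so the theorem holds for $X^n$. The Glivenko-Cantelli theorem shows that $X^n\to X$ a.s., and Lemma \ref{lem_cont} completes the proof.
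\end{proof}

\begin{remark}
The rearrangements in \cite{Be,ERY,BCY}, which are governed by the running extrema, served as the model for $\Phi$. Running independent processes at speeds which depend on their past, as in step 1, is a familiar device from the theory of bandits \cite{KM}, and the clocks $a$ and $b$ are those of the Lamperti transformation \cite{La}. The new point is formula \eqref{key}, which allows the level $x$ to anticipate the path.
\end{remark}

\section{Exponential functionals and occupation times}\label{sec_occ}

The next result identifies two nonlinear functionals of the clock $A$ with an additive functional of $X$ and its inverse.

\begin{theorem}\label{thm_id}
Assume that $X$ has exchangeable increments on $[0,t]$. For every $x\in\R$ and $g\in(0,t)$,
\begin{align}
\big(G(x),X_t\big)&\law\Big(\int_0^t\frac{\d s}{1+e^{x-X_s}},\,X_t\Big),\label{SA}\\
\Big(\ln\frac{A_t-A_g}{A_g},\,X_t\Big)&\law\big(Q(g),X_t\big).\label{WPD}
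\end{align}
If $X$ is a L\'evy process, then
\begin{equation}\label{WPD2}
Q(g)\law\ln A_{t-g}-\ln\hat A_g ,
\end{equation}
where the two terms on the right are independent.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_speed} we have $G(x;X)=O(x;\Phi_{G(x)}X)$ and $R(g;X)=Q(g;\Phi_gX)$. Both transformed paths end at $X_t$, so \eqref{SA} and \eqref{WPD} follow from Theorem \ref{thm_path}. For a L\'evy process, the variables $e^{-X_g}(A_t-A_g)$ and $e^{-X_g}A_g$ are independent. The first has the law of $A_{t-g}$, and by time reversal the second has the law of $\hat A_g$.
\end{proof}

\begin{remark}
Let us apply Theorem \ref{thm_id} to $\beta X$ and let $\beta\to+\infty$. Then $G(0;\beta X)$ converges to the time of the supremum when this time is unique, and $O(0;\beta X)$ converges to the time spent above zero when $X$ spends no time at zero. So \eqref{SA} becomes the equivalence principle of Sparre Andersen. Similarly, $\beta^{-1}Q(g;\beta X)$ converges to the $(1-g/t)$-quantile of the occupation measure when this quantile is unique. Formula \eqref{WPD2} then states that the quantile is distributed as $\sup_{s\le t-g}X_s$ plus an independent copy of $\inf_{s\le g}X_s$, which is the theorem of Dassios \cite{Da}.
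\end{remark}

Wendel's original identity concerns the order statistics of a random walk. It has an analogue for a walk observed with logistic noise. The proof uses an exponential race of the type introduced by Rubin for urn processes, see \cite{Dav}.

\begin{proposition}
Let $Y_0=0,Y_1,\dots,Y_n$ be a walk with exchangeable steps. Let the variables $L_j$ have distribution function $w$, let $\ee_j$ and $\ee'_j$ be standard exponential, and assume that all these are independent of each other and of $Y$. If $\eta_0>\dots>\eta_n$ are the ordered values of $Y_j+L_j$, $0\le j\le n$, then
\[
\eta_k\law\ln\sum_{j=k}^n\ee_je^{Y_j}-\ln\sum_{j=0}^k\ee'_je^{Y_j},\qquad 0\le k\le n .
\]
\end{proposition}
\begin{proof}
Fix $x$, condition on the multiset of steps, and start two markers at $k$. One moves to the right and waits for a time $\ee_je^{Y_j}$ at $j$. The other moves to the left and waits for a time $\ee'_ie^{Y_i+x}$ at $i$. The right-hand side of the identity exceeds $x$ exactly when the left marker is the first to leave $\{0,\dots,n\}$.

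When the markers are at $i$ and $j$, the left one moves next with probability $w(Y_j-Y_i-x)$. This depends only on the steps between the markers, so each newly enclosed step is uniformly distributed among the remaining ones. Thus, until a marker leaves, the moves have the law of the successive trials $\{Y_m+L_m>x\}$, $m=0,1,\dots$, with a move to the left counted as a success. The left marker leaves first when $k+1$ successes occur before $n-k+1$ failures. This means at least $k+1$ successes in $n+1$ trials, that is, $\eta_k>x$.
\end{proof}

\section{The Wiener-Hopf factorization and the arcsine law}\label{sec_WH}

From now on $X$ is an arbitrary L\'evy process. We will compute the common law in \eqref{SA} by randomizing the level $x$.

Let $\gamma$ be an independent standard gamma process. For $0\le b\le1$ put $D_b:=\gamma_b/\gamma_1$, and define $T_b$ by
\[
A_{T_b}=D_b\,A_t .
\]
For $0<b<1$ the variable $D_b$ has the beta distribution with parameters $(b,1-b)$, and $T_b=G(\Lambda_b)$, where $\Lambda_b:=\ln((1-D_b)/D_b)$. The density of $\Lambda_b$ is $\pi^{-1}\sin(\pi b)e^{-bx}w(x)$. Averaging over $\Lambda_b$ is thus a bilateral Laplace transform in $x$, and no information is lost.

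The role which the indicator of $(0,\infty)$ has in the classical theory is played by
\[
\rho_b(y):=\frac{1-e^{-by}}{1-e^{-y}},\qquad\rho_b(0):=b .
\]
Let $U_n,V_n$, $n\ge1$, be independent uniform variables on $(0,1)$, independent of $X$. The stick-breaking of $X$ on $[0,t]$ is given by $\tau_0=t$, $\tau_n=U_n\tau_{n-1}$ and
\[
\ell_n:=\tau_{n-1}-\tau_n,\qquad\xi_n:=X_{\tau_{n-1}}-X_{\tau_n}.
\]

\begin{theorem}\label{thm_WH}\mbox{}
\begin{itemize}
\item[(i)] Let the horizon $t$ be an independent exponential time $\ee(q)$, $q>0$. For $0=b_0<\dots<b_k=1$, the times $T_{b_j}$ cut the path into $k$ independent pieces (each piece being shifted to start at the origin). For $0\le b\le 1$, $\lambda\ge0$ and $z\in\R$,
\begin{equation}\label{WH}
\e\big[e^{-\lambda T_b+\ii zX_{T_b}}\big]=\exp\Big(\int_0^\infty\frac{e^{-qs}}{s}\,\e\big[(e^{-\lambda s+\ii zX_s}-1)\rho_b(X_s)\big]\d s\Big).
\end{equation}
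\item[(ii)] Let $t>0$ be fixed. In the sense of finite-dimensional distributions in $b\in[0,1]$,
\begin{equation}\label{stick}
(T_b,X_{T_b})\law\sum_{n\ge1}(\ell_n,\xi_n)\,\ind_{\{V_n\le\rho_b(\xi_n)\}} .
\end{equation}
Moreover, for each $b\in(0,1)$,
\begin{equation}\label{stick2}
\Big(\int_0^tw(X_s-\Lambda_b)\,\d s,\;X_t\Big)\law\Big(\sum_{n\ge1}\ell_n\ind_{\{V_n\le\rho_b(\xi_n)\}},\;\sum_{n\ge1}\xi_n\Big).
\end{equation}
\end{itemize}
\end{theorem}

We will use the standard bound $\e[1\wedge|X_s|]\le C\sqrt s$, which follows by separating the jumps of size greater than one. We also need a result of Chaumont, Hobson and Yor \cite{CHY}, whose short proof we recall.

\begin{lemma}\label{lem_cyc}
Let $\kappa(y):=y/(e^y-1)$ and $\kappa(0):=1$. Then $\e[A_s^{-1}\,|\,X_s]=\kappa(X_s)/s$.
\end{lemma}
\begin{proof}
Interchanging the increments on $[0,u]$ and on $[u,s]$ preserves the law of the path and the value $X_s$. It replaces $A_s^{-1}$ by $e^{X_u}/(A_s+(e^{X_s}-1)A_u)$. The integral of this expression over $0<u<s$ equals $\kappa(X_s)$.
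\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_WH}]
Put $\delta_j=b_j-b_{j-1}$. The increments $D_{b_j}-D_{b_{j-1}}$ have the Dirichlet distribution with parameters $\delta_j$. Given $X$ and $t$, the density of $(T_{b_1},\dots,T_{b_{k-1}})$ on the set $0=t_0<t_1<\dots<t_k=t$ is therefore
\begin{equation}\label{density}
\prod_{j=1}^k\frac{(A_{t_j}-A_{t_{j-1}})^{\delta_j-1}}{\Gamma(\delta_j)}\prod_{j=1}^{k-1}e^{X_{t_j}}
=\prod_{j=1}^k\frac{e^{(1-b_j)(X_{t_j}-X_{t_{j-1}})}}{\Gamma(\delta_j)}\Big(\int_{t_{j-1}}^{t_j}e^{X_s-X_{t_{j-1}}}\d s\Big)^{\delta_j-1}.
\end{equation}
The powers of $A_t$ have cancelled because $\sum\delta_j=1$. Let $t=\ee(q)$ and denote the pieces of the path by $\omega^1,\dots,\omega^k$. Since $X$ has stationary independent increments, \eqref{density} shows that for non-negative functionals $H_j$
\begin{equation}\label{product}
\e\Big[\prod_{j=1}^kH_j(\omega^j)\Big]=q\prod_{j=1}^k\frac1{\Gamma(\delta_j)}\int_0^\infty e^{-qs}\,\e\big[H_j(X|_{[0,s]})\,e^{(1-b_j)X_s}A_s^{\delta_j-1}\big]\d s .
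\end{equation}
For $0\le a<b\le1$ define
\[
F_{a,b}(q,z):=\frac1{\Gamma(b-a)}\int_0^\infty e^{-qs}\,\e\big[e^{(1-b+\ii z)X_s}A_s^{b-a-1}\big]\d s .
\]
Taking $H_j=1$ we get $q\prod_jF_{b_{j-1},b_j}(q,0)=1$ for every partition. Hence all the integrals $F_{a,b}$ converge absolutely, and
\begin{equation}\label{cocycle}
F_{0,b}(q,0)=F_{0,a}(q,0)\,F_{a,b}(q,0),\qquad 0<a<b<1 .
\end{equation}
Formula \eqref{product} now shows that the pieces are independent. It also shows that
\[
\varphi_{a,b}:=\e\big[e^{-\lambda(T_b-T_a)+\ii z(X_{T_b}-X_{T_a})}\big]=\frac{F_{a,b}(q+\lambda,z)}{F_{a,b}(q,0)},
\qquad\varphi_{0,b}=\varphi_{0,a}\,\varphi_{a,b}.
\]

Next we differentiate in $b$. The function $\Gamma(b)F_{0,b}$ is an absolutely convergent Mellin transform, with respect to the variable $A_se^{-X_s}$, so it is smooth in $b\in(0,1)$. Thus $\varphi_{0,b}$ is smooth, and \eqref{cocycle} gives $F_{a,b}(q,0)\to1$ as $b\downarrow a\in(0,1)$. With $\delta=b-a$ we have
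\[
\frac{\varphi_{a,b}-1}{\delta}=\frac{1}{\Gamma(1+\delta)F_{a,b}(q,0)}\int_0^\infty e^{-qs}\,\e\Big[(e^{-\lambda s+\ii zX_s}-1)\,e^{(1-b)X_s}\,\e[A_s^{\delta-1}|X_s]\Big]\d s .
\]
Since $A_s^{\delta-1}\le1+A_s^{-1}$, Lemma \ref{lem_cyc} shows that the conditional expectation converges to $\kappa(X_s)/s$ as $\delta\downarrow0$. By Jensen's inequality it is at most $(\kappa(X_s)/s)^{1-\delta}$. The bound $\kappa(y)\le(1+|y|)\min(1,e^{-y})$ implies that $e^{(1-b)y}\kappa(y)^{1-\delta}$ is bounded uniformly in $y\in\R$ and $a<b\le(1+a)/2$. Finally, $s^{\delta-1}\le1+1/s$ and $\e|e^{-\lambda s+\ii zX_s}-1|\le C'\sqrt s$. So dominated convergence applies. As $e^{(1-a)y}\kappa(y)=\partial_a\rho_a(y)$, we obtain
\[
\partial_a\varphi_{0,a}=\varphi_{0,a}\int_0^\infty\frac{e^{-qs}}s\,\e\big[(e^{-\lambda s+\ii zX_s}-1)\,\partial_a\rho_a(X_s)\big]\d s,\qquad0<a<1 .
\]
We have $\varphi_{0,a}\to1$ as $a\downarrow0$, because $T_a\to0$. The function $a\mapsto\partial_a\rho_a(y)$ is a probability density on $(0,1)$, so we may integrate the equation by Fubini's theorem. This gives \eqref{WH} for $b<1$. For $b=1$ it is Frullani's integral. Part (i) is proved.

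When $t=\ee(q)$, it is well known that the lengths $\ell_n$ are the atoms of a Poisson process with intensity $s^{-1}e^{-qs}\d s$, see \cite{PU}. Thus the triples $(\ell_n,\xi_n,V_n)$ form a Poisson process with intensity $s^{-1}e^{-qs}\d s\,\p(X_s\in\d y)\,\d v$. The right-hand side of \eqref{stick} then has independent increments in $b$, and by Campbell's formula its transform is \eqref{WH}. This transform does not vanish, so it determines the laws of the increments. Hence \eqref{stick} holds at $t=\ee(q)$ for every $q>0$.

By uniqueness of Laplace transforms, it remains to check that both sides of \eqref{stick} are continuous in probability as functions of $t$. On the left, $T_b$ is continuous in $t$, and $X$ is a.s.\ continuous at $T_b$ (for $0<b<1$ this time has a density given $X$). On the right, each term is a.s.\ continuous at a given $t$, and the tails of the series are controlled by $\e[\ell_n]=2^{-n}t$ and $\e[1\wedge|\xi_n|]\le C(2/3)^n\sqrt t$. This proves \eqref{stick}. Formula \eqref{stick2} follows from \eqref{stick} at the points $b$ and $1$, combined with \eqref{SA} at $x=\Lambda_b$.
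\end{proof}

\begin{remark}
For $0<b<1$ and $y\ne0$ we have $\rho_b(\beta y)\to\ind_{\{y>0\}}$ as $\beta\to+\infty$. In this limit, part (i) becomes the Wiener-Hopf factorization, and part (ii) becomes the representation of the supremum and of its time due to Pitman and Uribe Bravo \cite{PU}.
\end{remark}

\begin{remark}
Note that $F_{b,1}(q,0)=\e[I_q^{-b}]/(q\Gamma(1-b))$. Thus the Mellin transform computed in \cite{HK,PS}, viewed as a function of $q$, is after normalization the Laplace transform of the duration of the piece after $T_b$. The resulting analytic formula can also be obtained from \cite{PS}. By \eqref{density} and time reversal, at a fixed horizon the density of $T_b$ is
\[
\frac{\sin\pi b}{\pi}\,\e\big[\hat A_s^{\,b-1}\big]\,\e\big[A_{t-s}^{-b}\big],\qquad0<s<t .
\]
The fact that it integrates to one is the convolution identity of Palmowski, Sariev and Savov \cite{PSS}, who suggested that a direct proof might exist.
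\end{remark}

We can now prove the arcsine law, and show that it singles out the hyperbolic tangent among smooth monotone functions.

\begin{theorem}\label{thm_arcsine}\mbox{}
\begin{itemize}
\item[(i)] Formula \eqref{intro2} holds for every symmetric L\'evy process and every $t>0$.
\item[(ii)] Let $f\in C^2(\R)$ be bounded, non-decreasing and non-constant, and let $\Theta$ be a real random variable independent of $X$. Assume that the law of $\int_0^1f(\Theta+X_s)\d s$ is the same for all symmetric compound Poisson processes $X$. Then $f(x)=c_1+c_2\tanh(\beta x+c_3)$ for some constants, and $\beta\Theta+c_3$ has density $1/(\pi\cosh x)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We have $\rho_{1/2}(y)=w(y/2)$, so $\e[\rho_{1/2}(X_s)]=1/2$ for symmetric $X$. Given the lengths $\ell_n$, the indicators in \eqref{stick2} with $b=1/2$ are therefore independent fair coins. Hence the law of $t^{-1}O(\Lambda_{1/2})$ does not depend on $X$, and the case $X=0$ shows that it is the law of $D_{1/2}$. We apply this to $2X$ and use $2w(2y)-1=\tanh y$. It remains to note that $\Theta=-\Lambda_{1/2}/2$ has density $1/(\pi\cosh x)$, and that $2D_{1/2}-1$ has the arcsine law on $(-1,1)$.

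(ii) We may assume that $f(\pm\infty)=\pm1$. Let $X$ have jumps $\pm a$ at rate $c$, and expand the law of the integral to first order as $c\to0$. We find that for every $a>0$
\begin{equation}\label{onejump}
(1-U)f(\Theta)+Uf(\Theta+\epsilon a)\law f(\Theta),
\end{equation}
where $U$ is uniform, $\epsilon$ is a fair sign, and $U,\epsilon,\Theta$ are independent.

Letting $a\to\infty$ we get $(1-U)f(\Theta)+U\epsilon\law f(\Theta)$. Iteration shows that this equation has only one solution in law, and by part (i) it is solved by the arcsine law. Since this law has no atoms, $\p(\Theta\le x)=\p(f(\Theta)\le f(x))$. Thus $\Theta$ has density $f'/(\pi\sqrt{1-f^2})$ on the open interval $K=\{|f|<1\}$.

Now apply a test function $k\in C_c^\infty(-1,1)$ to both sides of \eqref{onejump}, and let $a\to0$. Only values of $\Theta$ in a compact subset of $K$ contribute. The terms of order $a^2$ give
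\[
\int_K\big(3k'(f)f''+2k''(f)f'^2\big)\frac{f'}{\sqrt{1-f^2}}\,\d x=0 .
\]
Write $f=\tanh h$ on $K$. After integrating the second term by parts, this becomes
\[
\int_Kk'(f)\,f'\,\Xi\,\d x=0,\qquad\Xi:=\frac{f''}{(1-f^2)^{1/2}}+\frac{2ff'^2}{(1-f^2)^{3/2}}=\frac{h''}{\cosh h}.
\]
Substituting $y=f(x)$ and using the continuity of $\Xi$, we see that $\Xi$ equals a constant $C$ on the set $\{f'>0\}$. So $h'(h''-C\cosh h)=0$ on $K$, and $h'^2-2C\sinh h$ is constant. As $h$ maps $K$ onto $\R$ and $h'^2\ge0$, we must have $C=0$. Therefore $h$ is affine and $K=\R$. The density of $\Theta$ was found above.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Options on the ratio of two averages}

Let $\mathcal R_\theta$ be the left-hand side of \eqref{intro1}. This is the return on a contract whose entry price is averaged over $[0,\theta t]$ and whose exit price is averaged over $[\theta t,t]$. For $0\le\theta\le1$, let $M_\theta$ be the unique positive root of the equation in \eqref{intro1}. Note that $M_0=A_t/t$ is the underlying of the standard Asian option, and $M_1$ is the harmonic mean of $S$.

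Along a single path, $\mathcal R_\theta$ need not be monotone in $\theta$. Its distribution always is.

\begin{proposition}
For every L\'evy process and $0<\theta<1$ we have $(\mathcal R_\theta,S_t)\law(M_\theta,S_t)$. For every non-decreasing payoff $f\ge0$, the function $\theta\mapsto\e[f(\mathcal R_\theta)]$ is non-increasing, and
\[
\e[f(M_1)]\le\e[f(\mathcal R_\theta)]\le\e[f(A_t/t)] .
\]
\end{proposition}
\begin{proof}
We have $\mathcal R_\theta=\frac{\theta}{1-\theta}e^{R(\theta t)}$. If $m=\frac\theta{1-\theta}e^x$, then
\[
w(X_s-x)-\theta=\theta(1-\theta)\frac{S_s-m}{\theta S_s+(1-\theta)m}.
\]
Hence $M_\theta=\frac\theta{1-\theta}e^{Q(\theta t)}$, and the first claim is \eqref{WPD}. With $y=S_s/m$, the last fraction equals $(y-1)/(1+\theta(y-1))$. This is increasing in $y$ and non-increasing in $\theta$. So $M_\theta$ is non-increasing in $\theta\in[0,1]$ along every path, which gives the remaining claims.
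\end{proof}

In particular, in every L\'evy model a call on $\mathcal R_\theta$ costs no more than the standard Asian call with the same strike and maturity.

\subsection{Meromorphic processes}

Theorem \ref{thm_id} also turns any explicit result on $I_q$ into a result on logistic occupation times. Let us write $O_t(x)$ to show the horizon. Since $O_{u+v}(x)>v$ is equivalent to $Q(v)>x$, formula \eqref{WPD2} reads
\[
\p(O_{u+v}(x)>v)=\p(A_u>e^x\hat A_v),\qquad u,v>0 .
\]
We multiply by $e^{-qu-(q+\lambda)v}$, where $q,\lambda>0$, and integrate in $u$ and $v$. The result is
\[
\e\Big[\exp\Big(-\lambda\int_0^{\ee(q)}\frac{\d s}{1+e^{x-X_s}}\Big)\Big]=1-\frac\lambda{q+\lambda}\,\p\big(I_q>e^x\hat I_{q+\lambda}\big),
\]
where $\hat I_{q+\lambda}:=\hat A_{\ee(q+\lambda)}$ is independent of $I_q$. If $X$ is meromorphic, then so is $-X$. By \cite[Theorem 2]{HK}, the ratio $I_q/\hat I_{q+\lambda}$ is then a constant times an infinite product of independent normalized beta random variables and reciprocals of such variables. Its Mellin transform is an infinite product of gamma functions, so the expectation above can be computed by a single Mellin inversion.

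\end{document}
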